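\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{proj.dim}
\newcommand{\Bop}{B^{op}}
\newcommand{\modcat}{\text{-}\mathrm{mod}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\SGP}{\mathcal{SGP}}

\begin{document}
\begin{center}
{\Large\bf A short proof of the Chen--Hu theorem on resolving dualities}
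\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\begin{quote}
Chen and Hu proved that an exact duality between resolving subcategories of modules over Artin algebras is represented by a Wakamatsu tilting bimodule, and they determined when this bimodule is tilting. We give a short, self-contained proof of their theorem. It rests on one isomorphism, which extends the adjunction between the two functors of the duality to all extension groups. Evaluating it at the regular module produces the bimodule, and evaluating it at the bimodule produces the tilting criterion.
\end{quote}

{\footnotesize\tableofcontents}

\section{Introduction}

Since the work of Morita, it has been known that a duality between categories of modules containing the regular modules is represented by a bimodule (see \cite[Theorem 23.5]{AF}). Tilting theory supplies many such dualities. Miyashita \cite{Miyashita} attached to a tilting bimodule a duality between resolving subcategories of modules of finite projective dimension, and Huisgen-Zimmermann \cite{HZ} proved that every exact duality between subcategories of this kind arises in that way. Dualities attached to Wakamatsu tilting bimodules were constructed by Green, Reiten and Solberg \cite{GRS}, and Enomoto \cite{Enomoto} used Wakamatsu tilting to describe exact categories with enough projective and injective objects. Chen and Hu \cite[Theorem 1.2]{CH} then treated arbitrary exact dualities between resolving subcategories over Artin algebras. The purpose of this note is to give a simpler proof of their theorem.

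We need some terminology for the statement. The letters $A$ and $B$ stand for Artin algebras, modules are finitely generated, and right $B$-modules are identified with objects of $\Bop\modcat$. We write $\PP^{\leqslant n}(A)$, $\GP^{\leqslant n}(A)$ and $\SGP^{\leqslant n}(A)$ for the classes of $A$-modules whose projective, Gorenstein-projective and semi-Gorenstein-projective dimension, respectively, does not exceed $n$ (see Section \ref{sec:prel}). The union of all $\PP^{\leqslant n}(A)$ is $\PP^{<\infty}(A)$.

For an $A$-module $T$, put ${}^{\perp}({}_AT):=\{X\mid \Ext^i_A(X,T)=0\text{ for all }i\geqslant1\}$. Let $\WW({}_AT)$ be the class of those $X\in{}^{\perp}({}_AT)$ that admit an exact sequence $0\to X\to T^0\to T^1\to\cdots$, with all $T^j\in\add({}_AT)$, on which $\Hom_A(-,T)$ is exact. The module $T$ is \emph{Wakamatsu tilting} if $A,T\in\WW({}_AT)$. It is \emph{tilting} if, moreover, $\pd({}_AT)<\infty$ and ${}_AA$ has an $\add({}_AT)$-coresolution of finite length. A bimodule ${}_AT_B$ is \emph{faithfully balanced} if the two actions give isomorphisms $B\cong\End_A(T)^{op}$ and $A\cong\End_{\Bop}(T)$. Such a bimodule is called \emph{(Wakamatsu) tilting} when the module ${}_AT$ is.

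\begin{definition}[{\cite[Definition 1.1]{CH}}]
Let $\CC\subseteq A\modcat$ and $\DD\subseteq\Bop\modcat$ be \emph{resolving}, that is, full subcategories that contain the projective modules and are closed under isomorphisms, extensions and kernels of epimorphisms. A pair of \emph{inverse resolving dualities} consists of contravariant additive functors $F:\CC\to\DD$ and $G:\DD\to\CC$ that preserve short exact sequences and satisfy $GF\cong\mathrm{Id}_{\CC}$ and $FG\cong\mathrm{Id}_{\DD}$.
\end{definition}

For full subcategories $\CC'\subseteq\CC$ and $\DD'\subseteq\DD$, we say that $F$ and $G$ \emph{restrict to} $\CC'\simeq\DD'$ if $F(\CC')\subseteq\DD'$ and $G(\DD')\subseteq\CC'$.

\begin{thm}[Chen--Hu]\label{main}
Let $F:\CC\to\DD$ and $G:\DD\to\CC$ be inverse resolving dualities.

$(1)$ There is a Wakamatsu tilting bimodule ${}_AT_B$ with the following properties:
\begin{enumerate}
\item[(a)] $F(A)\cong T_B$ and $G(B)\cong{}_AT$;
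\item[(b)] $F\cong\Hom_A(-,T)|_{\CC}$ and $G\cong\Hom_{\Bop}(-,T)|_{\DD}$;
\item[(c)] $\CC\subseteq\WW({}_AT)$ and $\DD\subseteq\WW(T_B)$.
\end{enumerate}

$(2)$ Each of the following conditions is equivalent to ${}_AT_B$ being tilting:
\begin{enumerate}
\item[(i)] $F$ and $G$ restrict to $\CC\cap\PP^{<\infty}(A)\simeq\DD\cap\PP^{<\infty}(\Bop)$;
\item[(ii)] they restrict to $\CC\cap\PP^{\leqslant n}(A)\simeq\DD\cap\PP^{\leqslant m}(\Bop)$ for some $n,m\in\mathbb N$;
\item[(iii)] they restrict to $\CC\cap\GP^{\leqslant n}(A)\simeq\DD\cap\GP^{\leqslant m}(\Bop)$ for some $n,m\in\mathbb N$;
\item[(iv)] they restrict to $\CC\cap\SGP^{\leqslant n}(A)\simeq\DD\cap\SGP^{\leqslant m}(\Bop)$ for some $n,m\in\mathbb N$.
\end{enumerate}
\end{thm}

In \cite{CH}, part $(1)$ is obtained from Morita's theorem, a splitting argument and the two-sided characterization of Wakamatsu tilting modules. Part $(2)$ is obtained from a restriction criterion for pairs of auxiliary resolving subcategories \cite[Lemma 3.5]{CH} and a description of $\WW({}_AT)$ \cite[Lemma 3.3 and Corollary 3.4]{CH}. The latter draws on \cite{CFH,MS,MR}.

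Our proof quotes none of these results. Before any bimodule is introduced, we deduce from the exactness of $F$ and $G$ that
\[
(\diamondsuit)\qquad \Ext^i_A(X,GY)\cong\Ext^i_{\Bop}(Y,FX)\qquad(X\in\CC,\ Y\in\DD,\ i\geqslant0).
\]
The case $Y=B$ leads to part $(1)$. The case $Y=T_B$ shows that $\pd(T_B)\leqslant n$ exactly when $\CC\subseteq\SGP^{\leqslant n}(A)$, and that one module of $\CC$ suffices to test this. Both directions of part $(2)$ are derived from this criterion. Besides $(\diamondsuit)$, the only tools are dimension shifting and the horseshoe lemma.

Several ingredients have earlier sources. In degree zero, $(\diamondsuit)$ is the adjunction behind Morita's theorem. For functors of the form $\Hom_A(-,T)$, isomorphisms of this type are well known (see \cite{MS} and \cite[Lemma 3.1]{CH}), and their proof here is the usual argument for balancing $\Ext$. From \cite[Section 3]{CH} we keep three ideas: dualizing projective resolutions to get coresolutions, testing on a high syzygy of $T$, and building complete resolutions with the horseshoe lemma. The simplification consists in proving $(\diamondsuit)$ first and using it in place of the intermediate theory.

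The argument also identifies the pairs $(n,m)$ that can occur.

\begin{cor}\label{bounds}
Suppose that the bimodule in Theorem \ref{main} is tilting, and let $\ell:=\pd({}_AT)$. In each of {\rm(ii)}, {\rm(iii)} and {\rm(iv)}, the restriction exists for a given pair $(n,m)$ if and only if $n\geqslant\ell$ and $m\geqslant\ell$.
\end{cor}

Section \ref{sec:prel} recalls the three homological dimensions. Section \ref{sec:proof} establishes $(\diamondsuit)$ and then proves Theorem \ref{main} and Corollary \ref{bounds}.

\section{Preliminaries}\label{sec:prel}

This section contains the elementary facts on syzygies that will be used.

\subsection{Notation}
We write $\add({}_AT)$ for the class of summands of finite direct sums of copies of $T$, and $\Omega^nM$ for the $n$-th syzygy of $M$ in a chosen projective resolution, which need not be minimal. For a class $\UU$ of $A$-modules, $\UU^{\leqslant n}(A)$ consists of the modules $M$ that have an exact sequence $0\to U_n\to\cdots\to U_0\to M\to0$ with all $U_i\in\UU$.

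\subsection{Gorenstein-projective and semi-Gorenstein-projective modules}
Let $\PP$ be the class of projective $A$-modules, and let $\SGP:={}^{\perp}({}_AA)$ be the class of \emph{semi-Gorenstein-projective} modules. Dimension shifting gives
\begin{equation}\label{sgp}
M\in\SGP^{\leqslant n}(A)\iff\Ext^i_A(M,A)=0\text{ for all }i>n\iff\Omega^nM\in\SGP.
\end{equation}

The class $\GP$ of \emph{Gorenstein-projective} modules consists of the cycles of exact complexes of projective modules on which $\Hom_A(-,A)$ is exact. The last requirement means that all cycles belong to $\SGP$. Hence $M\in\GP$ if and only if there are exact sequences
\begin{equation}\label{gp}
0\to M^j\to R^j\to M^{j+1}\to0\quad(j\geqslant0),\qquad M^0=M,\quad R^j\in\PP,\quad M^j\in\SGP;
\end{equation}
the other half of the complex is a projective resolution of $M$.

We have $\PP\subseteq\GP\subseteq\SGP$. In each of these classes, every module has a first syzygy in the same class. Each class is also closed under extensions. For $\GP$, this follows by applying the dual horseshoe lemma to the sequences \eqref{gp}, which is possible because $\Ext^1_A(\SGP,\PP)=0$. The next lemma is standard (compare \cite{AB}).

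\begin{lem}\label{syz}
Let $\UU$ be one of $\PP$, $\GP$ and $\SGP$. Every $M\in\UU^{\leqslant n}(A)$ has a projective resolution whose syzygies all lie in $\UU^{\leqslant n}(A)$.
\end{lem}

\begin{proof}
It is enough to find a first syzygy of $M$ in $\UU^{\leqslant n}(A)$. Take a $\UU$-resolution $U_\bullet\to M$ with $U_i=0$ for $i>n$, and an exact sequence $0\to U'\to P\to U_0\to0$ with $P\in\PP$ and $U'\in\UU$. Let $M'$ and $K$ be the kernels of $P\to M$ and $U_0\to M$. Pulling back $0\to U'\to M'\to K\to0$ along $U_1\to K$ gives an extension $E\in\UU$ of $U_1$ by $U'$. Then $\cdots\to U_3\to U_2\to E\to M'\to0$ is a $\UU$-resolution of length at most $n$.
\end{proof}

\section{From resolving dualities to tilting bimodules}\label{sec:proof}

In this section, $F:\CC\to\DD$ and $G:\DD\to\CC$ are inverse resolving dualities. The hypotheses are symmetric under the exchange of $(A,\CC,F)$ and $(\Bop,\DD,G)$, so every statement has a mirror image, which we use freely.

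\subsection{Extension groups under resolving dualities}
All syzygies of a module $X\in\CC$ lie in $\CC$. Therefore $F$ turns a projective resolution $P_\bullet\to X$ into an exact sequence $0\to FX\to FP_0\to FP_1\to\cdots$ whose cycles lie in $\DD$. The same applies to $G$.

\begin{lem}\label{ext}
For $X\in\CC$, $Y\in\DD$ and $i\geqslant0$, there is an isomorphism
\[
\Ext^i_A(X,GY)\cong\Ext^i_{\Bop}(Y,FX).
\]
For $i=0$, it is natural in $X$ and $Y$.
\end{lem}

\begin{proof}
As $F$ is fully faithful, we have natural isomorphisms
\[
\Hom_A(X,GY)\cong\Hom_{\Bop}(FGY,FX)\cong\Hom_{\Bop}(Y,FX).
\]
For projective resolutions $P_\bullet\to X$ and $Q_\bullet\to Y$, they give an isomorphism of first quadrant double complexes
\[
\Hom_A(P_\bullet,GQ_\bullet)\cong\Hom_{\Bop}(Q_\bullet,FP_\bullet).
\]
Since $P_p$ is projective, $\Hom_A(P_p,GQ_\bullet)$ is a coresolution of $\Hom_A(P_p,GY)$ for each $p$. So the total cohomology on the left is that of $\Hom_A(P_\bullet,GY)$ (see \cite[Section 2.7]{Weibel}), namely $\Ext^*_A(X,GY)$. By symmetry, the total cohomology on the right is $\Ext^*_{\Bop}(Y,FX)$.
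\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{bounds}}
We first evaluate Lemma \ref{ext} at the regular modules.

\medskip
\noindent{\bf Proof of Theorem \ref{main}(1).}
Let $\rho_a$ be right multiplication by $a\in A$ on ${}_AA$, and let $\lambda_b$ be left multiplication by $b\in B$ on $B_B$. Both $F(A)$ and $G(B)$ become $A$-$B$-bimodules when $a$ acts on the first by $F(\rho_a)$ and $b$ acts on the second by $G(\lambda_b)$. In degree zero, Lemma \ref{ext} gives natural isomorphisms
\begin{align*}
FX&\cong\Hom_{\Bop}(B,FX)\cong\Hom_A(X,G(B)),\\
GY&\cong\Hom_A(A,GY)\cong\Hom_{\Bop}(Y,F(A)).
\end{align*}
By naturality with respect to $\lambda_b$ and $\rho_a$, the first line is $B$-linear, the second is $A$-linear, and the first line for $X=A$ is an isomorphism of bimodules $F(A)\cong G(B)$. Call this bimodule $T$. Then (a) and (b) hold. Moreover, $T$ is faithfully balanced, because $F$ and $G$ are bijective on the endomorphisms of ${}_AA$ and $B_B$, respectively.

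Let $X\in\CC$. For $i\geqslant1$, Lemma \ref{ext} gives $\Ext^i_A(X,T)\cong\Ext^i_{\Bop}(B,FX)=0$. Thus $\CC\subseteq{}^{\perp}({}_AT)$. Applying $G$ to a projective resolution of $FX$ yields exact sequences
\begin{equation}\label{cores}
0\to X^j\to T^j\to X^{j+1}\to0\quad(j\geqslant0),\qquad X^0=X,\quad T^j\in\add({}_AT),\quad X^j\in\CC.
\end{equation}
They remain exact under $\Hom_A(-,T)$, since $X^{j+1}\in{}^{\perp}({}_AT)$. Hence $\CC\subseteq\WW({}_AT)$, and (c) follows by symmetry. Finally, $A$ and $T$ lie in $\CC$, so $T$ is Wakamatsu tilting. \hfill$\Box$

\medskip
Next we evaluate Lemma \ref{ext} at $Y=T_B$. Since $G(T_B)\cong A$, it reads
\begin{equation}\label{star}
\Ext^i_A(X,A)\cong\Ext^i_{\Bop}(T,FX)\qquad(X\in\CC,\ i\geqslant0).
\end{equation}

\begin{lem}\label{crit}
For $n\in\mathbb N$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\pd(T_B)\leqslant n$;
\item[(b)] ${}_AA$ has an $\add({}_AT)$-coresolution of length at most $n$;
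\item[(c)] $\CC\subseteq\SGP^{\leqslant n}(A)$;
\item[(d)] $G(\Omega^{n+1}T_B)\in\SGP^{\leqslant n}(A)$ for some projective resolution of $T_B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b). Apply $G$ to a projective resolution of $T_B$ of length at most $n$.

(b)$\Rightarrow$(c). For $X\in\CC\subseteq{}^{\perp}({}_AT)$, dimension shifting along the coresolution gives $\Ext^i_A(X,A)=0$ for $i>n$. Now use \eqref{sgp}.

(c)$\Rightarrow$(d). The syzygies of $T_B$ lie in $\DD$, and $G(\DD)\subseteq\CC$.

(d)$\Rightarrow$(a). Put $N:=\Omega^{n+1}T_B$. By \eqref{star} and \eqref{sgp},
\[
\Ext^1_{\Bop}(\Omega^nT_B,N)\cong\Ext^{n+1}_{\Bop}(T,N)\cong\Ext^{n+1}_A(GN,A)=0.
\]
So the sequence $0\to N\to Q_n\to\Omega^nT_B\to0$ from the resolution splits, and $\Omega^nT_B$ is projective.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(2).}
By the equivalence of (a) and (b) in Lemma \ref{crit}, the bimodule $T$ is tilting if and only if $\pd({}_AT)$ and $\pd(T_B)$ are both finite.

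\smallskip
\emph{Each of {\rm(i)--(iv)} implies that $T$ is tilting.}
Under (i), the modules ${}_AT\cong G(B)$ and $T_B\cong F(A)$ have finite projective dimension. In the other cases, $F$ and $G$ restrict to $\CC\cap\UU^{\leqslant n}(A)\simeq\DD\cap\UU^{\leqslant m}(\Bop)$, where $\UU$ is $\PP$, $\GP$ or $\SGP$. Then $T_B\cong F(A)$ lies in $\DD\cap\UU^{\leqslant m}(\Bop)$. By Lemma \ref{syz}, so does $\Omega^{n+1}T_B$ for a suitable resolution. Hence
\[
G(\Omega^{n+1}T_B)\in\UU^{\leqslant n}(A)\subseteq\SGP^{\leqslant n}(A).
\]
Lemma \ref{crit} gives $\pd(T_B)\leqslant n$. By symmetry, $\pd({}_AT)\leqslant m$.

\smallskip
\emph{If $T$ is tilting, then {\rm(i)--(iv)} hold.}
Let $\ell$ be the larger of $\pd({}_AT)$ and $\pd(T_B)$, and take any $n,m\geqslant\ell$.

Let $X\in\CC\cap\PP^{<\infty}(A)$. Applying $F$ to a finite projective resolution of $X$ gives a finite $\add(T_B)$-coresolution of $FX$. Its terms lie in $\PP^{\leqslant\ell}(\Bop)$, and this class is closed under kernels of epimorphisms. So $FX\in\PP^{\leqslant\ell}(\Bop)$. Together with its mirror image, this proves (i) and (ii).

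Now let $X\in\CC$ be arbitrary, and fix a projective resolution of each module $X^j$ in \eqref{cores}. The horseshoe lemma gives exact sequences
\[
0\to\Omega^\ell X^j\to R^j\to\Omega^\ell X^{j+1}\to0\qquad(j\geqslant0),
\]
in which $R^j$ is an $\ell$-th syzygy of $T^j$ and is therefore projective. By Lemma \ref{crit} and \eqref{sgp}, every $\Omega^\ell X^j$ lies in $\SGP$. So $\Omega^\ell X\in\GP$ by \eqref{gp}. This shows that $\CC\subseteq\GP^{\leqslant\ell}(A)$, and symmetrically $\DD\subseteq\GP^{\leqslant\ell}(\Bop)$. The intersections in (iii) and (iv) are thus $\CC$ and $\DD$ themselves, and both conditions hold. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{bounds}.}
Taking $X=T$ in \eqref{star} gives $\Ext^i_A(T,A)\cong\Ext^i_{\Bop}(T,B)$ for all $i$. For a module of finite projective dimension, this dimension is the top degree of a nonzero extension group with the regular module. We thus recover the known equality $\pd(T_B)=\pd({}_AT)=\ell$ (see \cite{Wakamatsu}). The first half of the preceding proof shows that $n,m\geqslant\ell$ is necessary, and the second half shows that it is sufficient. \hfill$\Box$

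\begin{rem}
The proofs use neither minimal resolutions nor the Krull--Schmidt theorem. They remain valid without change when $A$ is a left noetherian ring and $B$ is a right noetherian ring.
\end{rem}

\end{document}
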